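# A short proof of wave packet propagation through a conical intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Fermanian Kammerer, Gamble and Hari on the splitting of a semiclassical wave packet at a conical intersection. On each classical half-trajectory we write an explicit approximate solution that remains valid up to the crossing time. The pieces agree exactly at that time, and one application of Duhamel's formula ends the proof. The error improves from $\varepsilon^{1/14-}$ to $\varepsilon^{1/2}|\ln\varepsilon|^N$.

## 1. Introduction

We study the system
$$
i\varepsilon\partial_t\psi=H\psi,\qquad H=-\tfrac{\varepsilon^2}{2}\Delta+V(x),\qquad V=v+A(w),\qquad A(\xi)=\begin{pmatrix}\xi_1&\xi_2\\ \xi_2&-\xi_1\end{pmatrix},\tag{1}
$$
in $L^2(\mathbb R^d,\mathbb C^2)$. The eigenvalues $\lambda_\pm=v\pm|w|$ of $V$ cross where $w=0$. A wave packet whose centre hits this set splits into two packets, one for each eigenvalue.

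**Previous results.** Hagedorn [H] described the splitting for Gaussian profiles times polynomials, by matched asymptotic expansions. Fermanian Kammerer and Gérard [FG1, FG2] described it for Wigner measures, which carry no phase information. Colin de Verdière [CdV] constructed a microlocal normal form and used it to describe microlocal solutions, including coherent states. That route requires a formal normal form, Nelson's wave operator method and Fourier integral operators.

Fermanian Kammerer, Gamble and Hari [FGH] proved an explicit transition law, with phases, for arbitrary Schwartz profiles. Their error is $O(\varepsilon^{1/14-})$ in every weighted Sobolev space $\Sigma^k_\varepsilon$, and this is the best rate I know of for that statement. They use superadiabatic projectors and microlocal cutoffs outside a time layer of width $\varepsilon^{5/14}$, use the Landau–Zener model inside the layer, and match the two approximations. Curely [Cu] extended this scheme, with the same layer, to trajectories that pass close to the crossing.

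**What is new.**

1. The proof has no time layer and no asymptotic matching. It uses no cutoffs, superadiabatic projectors, normal forms or pseudodifferential calculus. One computation (Proposition 4) handles the incoming packet and both outgoing packets.
2. At times away from the crossing time, the error is $O(\varepsilon^{1/2}|\ln\varepsilon|^N)$. Up to logarithms, this is the usual rate for a scalar equation. We also give an explicit approximation with this accuracy uniformly through the crossing time.
3. The gap condition at infinity and the rank condition on $dw$ assumed in [FGH] are not needed.

Two constants in the printed transition law need correction; see the comparison after Theorem 2.

**The idea.** Along a trajectory that ends or starts at the crossing, the profile of the usual wave packet has a logarithmically divergent phase. We multiply this profile by an exact Landau–Zener solution divided by its asymptotic phase factor. Far from the crossing, this multiplier is close to a constant vector. At the crossing, it has the opposite logarithmic divergence, so the product has a limit.

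The use of the Landau–Zener equation as a local model comes from [H]. The renormalisation of profiles in Lemma 1(c) comes from [FGH]. The change of time in Section 5 is Langer's device from turning point theory [O, Ch. 11]. No lemma of [FGH] is used.

## 2. Statement

### Setting

The functions $v$ and $w=(w_1,w_2)$ are real and smooth, and all their derivatives of order at least two are bounded. We fix $(q^\flat,p^\flat)\in\mathbb R^{2d}$ with
$$
w(q^\flat)=0,\qquad dw(q^\flat)p^\flat=r\omega,\qquad r>0,\quad|\omega|=1 .
$$
The crossing time is $0$, and $t_0<0<t_1$. Throughout, $0<\varepsilon\le\frac12$ and $h=\sqrt\varepsilon$. The constants $C$ and $N$ may change from line to line. They never depend on $\varepsilon$ or $t$.

Write $\xi^\perp=(-\xi_2,\xi_1)$, $\mathbf e_+=(1,0)$, $\mathbf e_-=(0,1)$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. Fix a real unit vector $Y^\flat$ with $A(\omega)Y^\flat=Y^\flat$. It is unique up to sign. Put
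$$
\zeta^\flat(y)=r^{-1/2}\big(\omega\cdot dw(q^\flat)y,\ \omega^\perp\cdot dw(q^\flat)y\big),\qquad y\in\mathbb R^d.
$$

Wave packets and norms are defined by
$$
\mathrm{WP}_{q,p}f(x)=\varepsilon^{-d/4}e^{ip\cdot(x-q)/\varepsilon}f\Big(\frac{x-q}{h}\Big),\qquad
\|f\|_{\Sigma^k_\varepsilon}=\max_{|\alpha|+|\beta|\le k}\|x^\alpha(\varepsilon\partial)^\beta f\|_{L^2},
$$
and $\Sigma^k=\Sigma^k_1$. The unitary map $\mathrm{WP}_{q,p}$ turns $x$ into $q+hy$ and $\varepsilon\nabla_x$ into $ip+h\nabla_y$. Hence, for $(q,p)$ in a bounded set,
$$
\|\mathrm{WP}_{q,p}f\|_{\Sigma^k_\varepsilon}\le C\|f\|_{\Sigma^k}.\tag{2}
$$

### Rays and profiles

Let $J=[t_0,0]$ (the incoming case) or $J=[0,t_1]$ (the outgoing case). A *ray of mode* $\mu=\pm$ is a continuous curve $(q,p):J\to\mathbb R^{2d}$ that equals $(q^\flat,p^\flat)$ at $t=0$ and satisfies
$$
w(q)\ne0,\qquad \dot q=p,\qquad \dot p=-\nabla\lambda_\mu(q)\qquad\text{for }t\neq0 .
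$$
Its *sign* is $\sigma=\mu\operatorname{sgn}t$, and its action is $S(t)=\int_0^t\big(\frac12|p|^2-\lambda_\mu(q)\big)\,dt'$.

A *profile* along the ray is a solution $u\in C^1(J\setminus\{0\};\mathcal S(\mathbb R^d))$ of
$$
i\partial_tu=-\tfrac12\Delta u+Qu,\qquad Q(t,y)=\tfrac12d^2\lambda_\mu(q(t))[y,y].\tag{3}
$$

**Lemma 1.**

(a) *On a short enough interval $J$ there is exactly one ray of each mode. Every ray is smooth on the closed interval $J$, and*
$$w(q(t))=t\rho(t)\mathbf n(t),$$
*where $\rho>0$ and the unit vector $\mathbf n$ are smooth on $J$, with $\rho(0)=r$ and $\mathbf n(0)=\omega$.*

(b) *There is a smooth $R:J\to SO(2)$ with $R(0)\mathbf e_+=Y^\flat$ and*
$$R^TA(\xi)R=A(\mathbf n\cdot\xi,\ \mathbf n^\perp\cdot\xi)\qquad(\xi\in\mathbb R^2).\tag{4}$$
*The vector $Y(t)=R(t)\mathbf e_\sigma$ is a real unit eigenvector of $V(q(t))$ for $\lambda_\mu(q(t))$.*

(c) *Let $\Phi(t,y)=\frac\sigma2\zeta_2^\flat(y)^2\ln|t|$. For every profile, the limit $u^\flat=\lim_{t\to0}e^{i\Phi(t)}u(t)$ exists in $\mathcal S$. Prescribing $u^\flat\in\mathcal S$, or prescribing $u(t)\in\mathcal S$ at one time $t\ne0$, determines a unique profile. Moreover,*
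$$\|u(t)\|_{\Sigma^k}\le C_k\big(1+|\ln|t||\big)^k\|u^\flat\|_{\Sigma^k}.\tag{5}$$

For $\star\in\{\mathrm{in},\mathrm{out}\}$, the packet carried by the ray of mode $\mu$ with limiting profile $u^\flat$ is
$$
P^\star_\mu[u^\flat](t)=e^{iS(t)/\varepsilon}\,Y(t)\,\mathrm{WP}_{q(t),p(t)}u(t).
$$

### The theorem

For $z\in\mathbb R$, define
$$
a(z)=e^{-\pi z^2/2},\qquad
b(z)=e^{-i\pi/4}\,\frac{\sqrt\pi\,z\,2^{-iz^2/2}e^{-\pi z^2/4}}{\Gamma(1-iz^2/2)},
$$
and put
$$
\theta_\varepsilon(y)=\zeta_1^\flat(y)^2+\tfrac12\zeta_2^\flat(y)^2\ln(r/\varepsilon).
$$

**Theorem 2.** *Consider an incoming ray $(q,p)$ of mode $-$ on $[t_0,0]$, with action $S$, and outgoing rays of both modes on $[0,t_1]$. Let $\psi$ solve (1) with*
$$\psi(t_0)=Y_0\,\mathrm{WP}_{q(t_0),p(t_0)}\varphi,$$
*where $\varphi\in\mathcal S$ and $Y_0$ is a real unit eigenvector of $V(q(t_0))$ for $\lambda_-$. Choose the sign of $Y^\flat$ so that $Y(t_0)=Y_0$.*

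*Let $u^{\rm in}$ be the limit $u^\flat$ of the incoming profile with $u(t_0)=\varphi$. Put $S^\flat=-S(t_0)$ and*
$$
u_+^{\rm out}=e^{iS^\flat/\varepsilon}\,a(\zeta_2^\flat)\,u^{\rm in},\qquad
u_-^{\rm out}=-e^{iS^\flat/\varepsilon}\,e^{i\theta_\varepsilon}\,\overline{b(\zeta_2^\flat)}\,u^{\rm in}.\tag{6}
$$
*Define*
$$
P(t)=\begin{cases}e^{iS^\flat/\varepsilon}P^{\rm in}_-[u^{\rm in}](t),&t_0\le t<0,\\[2pt]
P^{\rm out}_+[u^{\rm out}_+](t)+P^{\rm out}_-[u^{\rm out}_-](t),&0<t\le t_1.\end{cases}
$$
*Then for every $k\in\mathbb N$ there are $C$ and $N$ such that*
$$
\|\psi(t)-P(t)\|_{\Sigma^k_\varepsilon}\le C\,\frac{\sqrt\varepsilon\,|\ln\varepsilon|^N}{|t|},\qquad t\in[t_0,t_1]\setminus\{0\}.\tag{7}
$$
*Moreover, the explicit function $\Psi$ constructed in Sections 5 and 6 satisfies*
$$
\sup_{t_0\le t\le t_1}\|\psi(t)-\Psi(t)\|_{\Sigma^k_\varepsilon}\le C\sqrt\varepsilon\,|\ln\varepsilon|^N.\tag{8}
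$$

### Comparison with [FGH]

Theorem 2 is the main theorem of [FGH] ("Propagation of a single wave packet") with a smaller error. I refer to the arXiv version. In its notation,
$$\vec V_\omega=Y^\flat,\qquad \eta=\sqrt r\,\zeta^\flat,\qquad \Gamma_0y\cdot y=\zeta_2^\flat(y)^2,$$
and $\theta_\varepsilon$ is the same function.

The eigenvectors there are defined by parallel transport, $\dot Y=(1-\Pi)\dot\Pi\,\Pi Y$, where $\Pi$ is the eigenprojector along the ray. Ours solve this equation: differentiate $\Pi Y=Y$ and use $\dot Y\perp Y$.

Our definition of a ray excludes a second crossing in $[t_0,t_1]$. This is implicit in [FGH], where it is needed to define the profiles. The matching in [FGH] gives the approximation for $|t|\ge\varepsilon^{5/14}$. On that whole region, (7) is $O(\varepsilon^{1/7}|\ln\varepsilon|^N)$.

Formula (6) differs from the printed statement in two constants.

- The argument of $a$ and $b$ is $\eta_2/\sqrt r$ rather than $\eta_2$. The factor $r^{-1/2}$ does appear in the proof in [FGH], and in [Cu].
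- The printed $b$ equals $e^{3i\pi/4}$ times ours. With the stated orientation of the eigenvectors, this factor must be removed. We compute $b$ in Lemma 3. As a check, first-order perturbation theory in $z$ gives $-\overline{b(z)}\approx-iz\int e^{-is^2}ds=-e^{i\pi/4}\sqrt\pi z$, which agrees with our formula.

### Standard facts used

**(F1)** $H$ is essentially self-adjoint on $\mathcal S$, and its group preserves $\mathcal S$ (see [MR]). For bounded $t$, the operators $e^{-itH/\varepsilon}$ are bounded on $\Sigma^k_\varepsilon$ uniformly in $\varepsilon$.

The uniformity follows from Gronwall's lemma. Indeed, $|\partial^\gamma V|\le C\langle x\rangle$ for $|\gamma|\geq1$, so $\|[x^\alpha(\varepsilon\partial)^\beta,H]f\|_{L^2}\le C\varepsilon\|f\|_{\Sigma^k_\varepsilon}$ for $|\alpha|+|\beta|\le k$.

**(F2)** Consider a symmetric operator that is a quadratic form in $(y,-i\nabla_y)$, with coefficients of class $C^1$ on a compact time interval. Its Schrödinger equation is well posed in $\mathcal S$, forwards and backwards. The propagator is unitary and is uniformly bounded on each $\Sigma^k$ (see [CR, Ch. 3] or [MR]).

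**(F3)** The parabolic cylinder functions satisfy
$$D_\nu'+\tfrac\xi2D_\nu=\nu D_{\nu-1},\qquad D_{\nu-1}'-\tfrac\xi2D_{\nu-1}=-D_\nu .$$
For fixed $\nu$ and $|\xi|\to\infty$,
$$
D_\nu(\xi)=\xi^\nu e^{-\xi^2/4}(1+o(1))\qquad\text{if }\arg\xi=\tfrac\pi4,
$$
$$
D_\nu(\xi)=\xi^\nu e^{-\xi^2/4}(1+o(1))-\frac{\sqrt{2\pi}\,e^{-i\pi\nu}}{\Gamma(-\nu)}\,\xi^{-\nu-1}e^{\xi^2/4}(1+o(1))\qquad\text{if }\arg\xi=-\tfrac{3\pi}4 .
$$
See [GR, 9.246–9.247]. We use (F3) only to evaluate $a$ and $b$.

## 3. Proof of Lemma 1

(a) Along a ray we have $w(q(t))=tg(t)$, where
$$g(t)=\int_0^1dw(q(\vartheta t))\,p(\vartheta t)\,d\vartheta,\qquad g(0)=r\omega .$$
So $g$ never vanishes, and Hamilton's equations become
$$\dot q=p,\qquad\dot p=-\nabla v(q)-\sigma\,dw(q)^Tg/|g| .$$
Near the constant curve $(q^\flat,p^\flat)$, the right side is a Lipschitz function of the curve in the supremum norm. Picard iteration gives existence and uniqueness on a short interval.

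If a ray is $C^j$ on $J$, then so is $g$, and hence the ray is $C^{j+1}$. Thus it is smooth. Take $\rho=|g|$ and $\mathbf n=g/|g|$.

(b) Write $\mathbf n=(\cos\phi,\sin\phi)$ with $\phi$ smooth, and let $R$ be the rotation by $\phi/2$. The matrix $A(\cos\alpha,\sin\alpha)$ is the reflection in the line of angle $\alpha/2$, which gives (4). Adding $2\pi$ to $\phi$ if necessary, we have $R(0)\mathbf e_+=Y^\flat$. Finally, $R^TV(q)R=v+A(t\rho,0)$ and $\lambda_\mu(q)=v+\sigma t\rho$.

(c) Put
$$
\eta(t,y)=\big(\mathbf n\cdot dw(q)y,\ \mathbf n^\perp\cdot dw(q)y\big),\qquad
W(t,y)=\tfrac12R^Td^2V(q)[y,y]R,\qquad W_\sigma=\mathbf e_\sigma\cdot W\mathbf e_\sigma .
$$
We have $d^2|w|[y,y]=\frac w{|w|}\cdot d^2w[y,y]+\eta_2^2/|w|$. Together with (4), this gives the exact formula
$$
Q=W_\sigma+\frac{\sigma\eta_2^2}{2t\rho}.\tag{9}
$$
At $t=0$ we have $\eta_2^2/\rho=(\zeta_2^\flat)^2$. Hence $Q-\partial_t\Phi$ is a quadratic form in $y$ whose coefficients are smooth on $J$.

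For $\tilde u=e^{i\Phi}u$, equation (3) reads
$$
i\partial_t\tilde u=\tfrac12(-i\nabla-\nabla\Phi)^2\tilde u+(Q-\partial_t\Phi)\tilde u .
$$
This Hamiltonian is quadratic, and its only singular coefficients are multiples of $\ln|t|$ and $\ln^2|t|$. The substitution $t=\vartheta^3$ multiplies the Hamiltonian by $3\vartheta^2$, which makes all coefficients $C^1$ up to $\vartheta=0$. So (F2) applies to $\tilde u$ on the closed interval. This proves (c), because multiplication by $e^{-i\Phi}$ has norm at most $C(1+|\ln|t||)^k$ on $\Sigma^k$. ∎

## 4. The Landau–Zener equation

For a parameter $\zeta\in\mathbb R^2$, consider
$$
i\partial_sf=A(s+\zeta_1,\zeta_2)f,\qquad s\in\mathbb R,\tag{10}
$$
and put
$$\Lambda(s,\zeta)=\tfrac12(s+\zeta_1)^2+\tfrac12\zeta_2^2\ln|s| .$$
For $\sigma=\pm$ and $s\neq0$, the substitution $m=e^{i\sigma\Lambda}f$ turns (10) into
$$
i\partial_sm=Gm,\qquad G(s,\zeta)=A(s+\zeta_1,\zeta_2)-\sigma\Big(s+\zeta_1+\frac{\zeta_2^2}{2s}\Big).\tag{11}
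$$
We call $s<0$ the incoming half-line and $s>0$ the outgoing half-line.

**Lemma 3.** *For $\sigma=\pm$ and $\star\in\{\mathrm{in},\mathrm{out}\}$, there is a unique solution $f^\star_\sigma$ of (10) such that $m=e^{i\sigma\Lambda}f^\star_\sigma$ tends to $\mathbf e_\sigma$ at infinity on the half-line $\star$. It is smooth on $\mathbb R\times\mathbb R^2$. On that half-line, for every $\gamma$,*
$$
|\partial_\zeta^\gamma(m-\mathbf e_\sigma)|\le C\,\langle\zeta\rangle^N\big(1+|\ln|s||\big)^N\langle s\rangle^{-1},\tag{12}
$$
*with $C$ and $N$ depending only on $\gamma$. Moreover,*
$$
f_+^{\rm in}=a(\zeta_2)f_+^{\rm out}-\overline{b(\zeta_2)}\,f_-^{\rm out},\tag{13}
$$
*and all derivatives of $a$ and $b$ are polynomially bounded.*

*Proof.* The propagator $\mathcal U(s,s')$ of (10) is unitary, which gives uniqueness. Since $A$ is linear, Duhamel's formula and induction give
$$\|\partial_\zeta^\gamma\,\mathcal U(s,s')\|\le|s-s'|^{|\gamma|}.$$

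*A formal solution.* For $m=X\mathbf e_\sigma+Z\mathbf e_{-\sigma}$, equation (11) is
$$
iX'=\zeta_2Z-\frac{\sigma\zeta_2^2}{2s}X,\qquad iZ'=\zeta_2X-\sigma\Big(2s+2\zeta_1+\frac{\zeta_2^2}{2s}\Big)Z .
$$
Try $X=\sum_{j\ge0} X_js^{-j}$ and $Z=\sum_{j\ge1} Z_js^{-j}$, with $X_0=1$ and $Z_{-1}=Z_0=0$. Comparing coefficients gives, for $j\ge0$,
$$
jX_j=i\zeta_2B_j,\qquad Z_{j+1}=B_j+\tfrac\sigma2\zeta_2X_j,\qquad\text{where }B_j=-\zeta_1Z_j+\big(\tfrac{i\sigma}2(j-1)-\tfrac14\zeta_2^2\big)Z_{j-1}.
$$
Since $B_0=0$, this recursion is consistent, and it defines polynomials $X_j$ and $Z_j$ in $\zeta$. Let $m_n$ be the series truncated after the term $s^{-n}$. Then $g_n=(i\partial_s-G)m_n$ is $s^{-n}$ times a polynomial in $(\zeta,1/s)$.

*The true solution.* Let $\pm\infty$ be the end of the chosen half-line. For $|s|\ge1$ on this half-line and $n\ge2$, set
$$
m(s)=m_n(s)-i\int_s^{\pm\infty}e^{i\sigma(\Lambda(s)-\Lambda(s'))}\,\mathcal U(s,s')\,g_n(s')\,ds'.\tag{14}
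$$
This solves (11) and tends to $\mathbf e_\sigma$. By uniqueness, it does not depend on $n$.

The derivative $\partial^\gamma_\zeta$ of the integrand is $O(\langle\zeta\rangle^N|s'|^{|\gamma|-n})$. Taking $n=|\gamma|+2$ gives smoothness in $\zeta$ and proves (12) for $|s|\ge1$.

Extend $f=e^{-i\sigma\Lambda}m$ to all $s$ by $f(s)=\mathcal U(s,\pm1)f(\pm1)$. For $|s|\le1$, its $\zeta$-derivatives are polynomially bounded, and each $\zeta$-derivative of $e^{i\sigma\Lambda}$ costs at most a factor $C\langle\zeta\rangle(1+|\ln|s||)$. This completes the proof of (12).

*The coefficients.* By unitarity, $f_+^{\rm out}$ and $f_-^{\rm out}$ are orthonormal at every $s$. The coefficients of $f^{\rm in}_+$ in this basis are inner products at $s=0$, so their derivatives are polynomially bounded.

Their evaluation is Zener's computation [Z]. By uniqueness, $f^\star_\sigma(s,\zeta)=f^\star_\sigma(s+\zeta_1,(0,\zeta_2))$, so we may take $\zeta=(0,z)$. Put $\nu=-iz^2/2$ and $\xi=-(1+i)s$. By the recurrences in (F3),
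$$
f=2^{iz^2/4}e^{-\pi z^2/8}\Big(D_\nu(\xi)\,\mathbf e_+-\tfrac{1+i}2\,z\,D_{\nu-1}(\xi)\,\mathbf e_-\Big)
$$
solves (10). We have
$$\xi^\nu e^{-\xi^2/4}=2^{-iz^2/4}e^{(z^2/2)\arg\xi}\,e^{-i\Lambda},$$
where $\arg\xi=\pi/4$ for $s<0$ and $\arg\xi=-3\pi/4$ for $s>0$. So (F3) gives $f=e^{-i\Lambda}\mathbf e_++o(1)$ as $s\to-\infty$, that is, $f=f_+^{\rm in}$. As $s\to+\infty$, it gives
$$
f=e^{-\pi z^2/2}e^{-i\Lambda}\mathbf e_+-e^{i\pi/4}\frac{\sqrt\pi\,z\,2^{iz^2/2}e^{-\pi z^2/4}}{\Gamma(1+iz^2/2)}\,e^{i\Lambda}\mathbf e_-+o(1).
$$
This is (13). ∎

## 5. An approximate solution along one ray

Put
$$\delta(t)=\frac h{h+|t|},\qquad \ell(t)=|\ln\varepsilon|+|\ln|t||.$$

**Proposition 4.** *Fix a ray of type $\star\in\{\mathrm{in},\mathrm{out}\}$, mode $\mu$ and sign $\sigma$. Let $u^\flat\in\mathcal S$, possibly depending on $\varepsilon$, satisfy $\|u^\flat\|_{\Sigma^k}\le C_k|\ln\varepsilon|^k$ for all $k$. Then there is $\Psi\in C(J;L^2)\cap C^1(J\setminus\{0\};\mathcal S)$ such that, for every $k$ and all $t\ne0$,*
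$$
\|\Psi(t)-P^\star_\mu[u^\flat](t)\|_{\Sigma^k_\varepsilon}+\varepsilon^{-1}\|(i\varepsilon\partial_t-H)\Psi(t)\|_{\Sigma^k_\varepsilon}\le C\,\delta(t)\,\ell(t)^N,\tag{15}
$$
*and*
$$
\Psi(0)=R(0)\,\mathrm{WP}_{q^\flat,p^\flat}\Big(e^{i\sigma\theta_\varepsilon/2}f^\star_\sigma(0,\zeta^\flat)\,u^\flat\Big).\tag{16}
$$

*Proof.* Write $\lambda=\lambda_\mu$, and let $u$ be the profile with limit $u^\flat$.

**Step 1: the equation in the moving frame.** We look for $\Psi$ in the form
$$\Psi=e^{iS/\varepsilon}R\,\mathrm{WP}_{q,p}U .$$
Differentiate, using $\dot q=p$, $\dot p=-\nabla\lambda(q)$ and $\dot S=\frac12|p|^2-\lambda(q)$. This gives
$$
(i\varepsilon\partial_t-H)\Psi=\varepsilon\,e^{iS/\varepsilon}R\,\mathrm{WP}_{q,p}(\mathcal LU),\tag{17}
$$
where
$$
\mathcal L=i\partial_t+\tfrac12\Delta_y+iR^T\dot R-h^{-2}R^T\big[V(q+hy)-\lambda(q)-h\nabla\lambda(q)\cdot y\big]R .
$$
The singular function $\lambda$ is evaluated only on the ray. Only the smooth matrix $V$ will be expanded in $y$, which is why no cutoff is needed.

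We have $\lambda(q)=v(q)+\sigma t\rho$ and $\nabla\lambda(q)\cdot y=\nabla v(q)\cdot y+\sigma\eta_1$. By Taylor's formula and (4),
$$
R^T\big[\cdots\big]R=A(t\rho+h\eta_1,h\eta_2)-\sigma(t\rho+h\eta_1)+h^2W+h^3E,
$$
where
$$E=\tfrac12\int_0^1(1-\vartheta)^2R^Td^3V(q+\vartheta hy)[y,y,y]R\,d\vartheta .$$

Now define
$$
\tau(t)=t\Big(2\int_0^1\vartheta\rho(\vartheta t)\,d\vartheta\Big)^{1/2},\qquad s=\frac{\tau(t)}h,\qquad\zeta=\frac{\eta(t,y)}{\dot\tau(t)} .
$$
The function $\tau$ is smooth on $J$ and satisfies $\tau\dot\tau=t\rho$, $\dot\tau>0$ and $\dot\tau(0)=\sqrt r$. In particular, $\zeta(0,y)=\zeta^\flat(y)$, the variable $s$ has the sign of $t$, and $|s|$ is comparable to $|t|/h$. Also,
$$
\dot s\,s=\frac{t\rho}{h^2},\qquad\dot s\,\zeta=\frac\eta h,\qquad\dot s\,\frac{\zeta_2^2}{2s}=\frac{\eta_2^2}{2t\rho}.
$$
With (9) and (11), these identities give the exact decomposition
$$
\mathcal L=\big(i\partial_t+\tfrac12\Delta-Q\big)-\dot s\,G(s,\zeta)-K-hE,\qquad K=W-W_\sigma-iR^T\dot R.\tag{18}
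$$
The $1/t$ singularities of $Q$ and $\dot sG$ cancel.

Since $R^T\dot R$ is antisymmetric, $\mathbf e_\sigma\cdot K\mathbf e_\sigma=0$. Hence
$$K\mathbf e_\sigma=\kappa\,\mathbf e_{-\sigma},$$
where $\kappa(t,y)$ is a polynomial in $y$ with coefficients smooth on $J$.

**Step 2: the ansatz.** Let $m=e^{i\sigma\Lambda}f^\star_\sigma$ as in Lemma 3, and set
$$
U=Mu,\qquad M=m(s,\zeta)+c\,\mathbf e_{-\sigma},\qquad c=\frac{h\sigma\kappa}{2\dot\tau}\,\frac s{1+s^2}.\tag{19}
$$
The term $c$ is the usual adiabatic correction for the coupling $\kappa$, with $1/s$ replaced by $s/(1+s^2)$. By (11) and (12), $U\in C^1(J\setminus\{0\};\mathcal S)$. Since $u$ solves (3), formula (18) gives
$$
\mathcal LU=\Big[(i\partial_t-\dot sG)M-\kappa\mathbf e_{-\sigma}\Big]u+\Big[\tfrac12\Delta M-K(M-\mathbf e_\sigma)-hEM\Big]u+\sum_j\partial_{y_j}M\,\partial_{y_j}u.\tag{20}
$$

**Step 3: the residual.** Call a function $F(t,y)$, which may depend on $\varepsilon$, *tame* if for every $\gamma$ there are $C$ and $N$ with
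$$|\partial_y^\gamma F|\le C\,\ell(t)^N\langle y\rangle^N .$$
Call $F$ *small* if $\langle s\rangle F$ is tame.

A tame function times a small one is small, and $y$-derivatives of small functions are small. The functions $\zeta$, $\partial_t\zeta$, $K$, $\kappa$, $\partial_t\kappa$ and $E$ are tame. The constant $h$ is small, because $h\langle s\rangle\le C$. Since $\langle s\rangle^{-1}\le C\delta$, estimate (5) shows that every small $F$ satisfies
$$
\|Fu\|_{\Sigma^k}+\|F\partial_{y_j}u\|_{\Sigma^k}\le C\delta\ell^N.\tag{21}
$$

The variable $\zeta$ is linear in $y$, and $1+|\ln|s||\le C\ell$. So (12) shows that $m(s,\zeta)-\mathbf e_\sigma$ and $(\nabla_\zeta m)(s,\zeta)$ are small. The function $c$ is small by its definition. Therefore $M-\mathbf e_\sigma$ is small, and so are $\partial_{y_j}M$ and the second bracket in (20).

It remains to treat the first bracket. By (11),
$$(i\partial_t-\dot sG)\,m(s,\zeta)=i\,\partial_t\zeta\cdot\nabla_\zeta m,$$
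which is small. Next,
$$G\mathbf e_{-\sigma}=\zeta_2\mathbf e_\sigma-\sigma\Big(2s+2\zeta_1+\frac{\zeta_2^2}{2s}\Big)\mathbf e_{-\sigma},\qquad \dot s\,c=\frac{\sigma\kappa s}{2(1+s^2)},$$
and therefore
$$
(i\partial_t-\dot sG)(c\,\mathbf e_{-\sigma})-\kappa\mathbf e_{-\sigma}
=i\,\partial_tc\;\mathbf e_{-\sigma}+\frac\kappa{1+s^2}\Big[\big(s\zeta_1+\tfrac14\zeta_2^2-1\big)\mathbf e_{-\sigma}-\tfrac\sigma2s\zeta_2\,\mathbf e_\sigma\Big].
$$
The last term is small, and so is
$$
\partial_tc=h\,\partial_t\Big(\frac{\sigma\kappa}{2\dot\tau}\Big)\frac s{1+s^2}+\frac{\sigma\kappa}2\,\frac{1-s^2}{(1+s^2)^2}.
$$

Thus every coefficient in (20) is small. By (21),
$$\|U-\mathbf e_\sigma u\|_{\Sigma^k}+\|\mathcal LU\|_{\Sigma^k}\le C\delta\ell^N .$$
Together with (2) and (17), this proves (15).

**Step 4: the value at the crossing.** With $\tilde u=e^{i\Phi}u$, we have
$$m(s,\zeta)u=e^{i(\sigma\Lambda-\Phi)}f_\sigma^\star(s,\zeta)\,\tilde u .$$
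Fix $\varepsilon$ and $y$, and let $t\to0$. Then $s/t\to\sqrt{r/\varepsilon}$ and $\zeta=\zeta^\flat+O(t)$, so
$$
\sigma\Lambda-\Phi=\frac\sigma2\Big[(s+\zeta_1)^2+\zeta_2^2\ln\frac st+\big(\zeta_2^2-(\zeta_2^\flat)^2\big)\ln|t|\Big]\longrightarrow\frac\sigma2\theta_\varepsilon .
$$
We also have $|f^\star_\sigma|=1$, $\tilde u\to u^\flat$ in $\mathcal S$, and $|cu|\le C|s|\langle y\rangle^2|\tilde u|$. By dominated convergence,
$$U(t)\to e^{i\sigma\theta_\varepsilon/2}f^\star_\sigma(0,\zeta^\flat)u^\flat\quad\text{in }L^2 .$$
So $\Psi$ extends continuously to $t=0$, with the value (16). ∎

## 6. Proof of Theorem 2

By the last assertion of Lemma 3 and the form of $\theta_\varepsilon$, the functions in (6) satisfy $\|u^{\rm out}_\pm\|_{\Sigma^k}\le C_k|\ln\varepsilon|^k$. Apply Proposition 4 to the three rays:

- The incoming ray has sign $+$. With $u^\flat=e^{iS^\flat/\varepsilon}u^{\rm in}$, it gives a function $\Psi^{\rm in}$.
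- The outgoing ray of mode $\pm$ has sign $\pm$. With $u^\flat=u_\pm^{\rm out}$, it gives a function $\Psi_\pm^{\rm out}$.

Evaluate (13) at $(0,\zeta^\flat(y))$ and use (6). This yields
$$
e^{i\theta_\varepsilon/2}f_+^{\rm in}\,e^{iS^\flat/\varepsilon}u^{\rm in}
=e^{i\theta_\varepsilon/2}f_+^{\rm out}\,u_+^{\rm out}+e^{-i\theta_\varepsilon/2}f_-^{\rm out}\,u_-^{\rm out}.
$$
The rotation $R(0)$ is the same for all three rays. So (16) gives the exact identity
$$\Psi^{\rm in}(0)=\Psi_+^{\rm out}(0)+\Psi_-^{\rm out}(0).$$

Define $\Psi=\Psi^{\rm in}$ on $[t_0,0]$ and $\Psi=\Psi^{\rm out}_++\Psi^{\rm out}_-$ on $[0,t_1]$. Then $\Psi$ is continuous with values in $L^2$, and it is $C^1$ away from $t=0$. By (15), its residual is integrable in time. Duhamel's formula therefore holds across $t=0$:
$$
(\psi-\Psi)(t)=e^{-i(t-t_0)H/\varepsilon}(\psi-\Psi)(t_0)+\frac i\varepsilon\int_{t_0}^te^{-i(t-t')H/\varepsilon}\,(i\varepsilon\partial_{t'}-H)\Psi(t')\,dt'.
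$$
Since $\psi(t_0)=P(t_0)$, (F1) and (15) give
$$
\|\psi(t)-\Psi(t)\|_{\Sigma^k_\varepsilon}\le Ch|\ln\varepsilon|^N+C\int_{t_0}^{t_1}\frac{h\,\ell(t')^N}{h+|t'|}\,dt'\le Ch|\ln\varepsilon|^{N+1}.
$$
For the last inequality, split the integral at $|t'|=h$. This proves (8).

Finally, (15) gives
$$\|\Psi(t)-P(t)\|_{\Sigma^k_\varepsilon}\le C\delta\ell^N\le C|\ln\varepsilon|^N\,\frac h{|t|}.$$
Here we used $\ell\le C|\ln\varepsilon|$ for $|t|\ge h$, and $\ell\le C|\ln\varepsilon|+\ln(h/|t|)$ for $|t|\le h$. Combining this with (8) proves (7). ∎

## 7. Two remarks

**The other mode, and two packets.** The map $f\mapsto\bar f^{\perp}$ preserves (10). It sends $f_+^\star$ to $f_-^\star$ and $f_-^\star$ to $-f_+^\star$. Hence (13) gives
$$f_-^{\rm in}=b(\zeta_2)f_+^{\rm out}+a(\zeta_2)f_-^{\rm out}.$$
An incoming ray of mode $+$ has sign $-$. Section 6 then proves Theorem 2 for such a ray, with (6) replaced by
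$$
u_+^{\rm out}=e^{iS^\flat/\varepsilon}e^{-i\theta_\varepsilon}b(\zeta_2^\flat)\,u^{\rm in},\qquad u_-^{\rm out}=e^{iS^\flat/\varepsilon}a(\zeta_2^\flat)\,u^{\rm in}.
$$
The case of two packets meeting at the crossing follows by linearity, with the same error. One uses a common $Y^\flat$, replacing $(Y_0,\varphi)$ by $(-Y_0,-\varphi)$ for one packet if necessary.

**The factor $1/|t|$ in (7) cannot be dropped.** Take $t=-\alpha h$ with $\alpha>0$ fixed, and let $\varepsilon\to0$. By (8) and (19), the $L^2$ norm of the component of $\psi(t)$ along $Y(t)^\perp$ tends to $\|Z(-\alpha\sqrt r,\zeta^\flat)u^{\rm in}\|_{L^2}$, where $Z=\mathbf e_-\cdot m$.

Formula (14) with $n=3$ gives $Z=\zeta_2/(2s)+O(\langle\zeta\rangle^Ns^{-2})$. So the limit is nonzero for large $\alpha$ whenever $\varphi\ne0$ and $dw(q^\flat)$ has rank two. On the other hand, $P(t)$ has no component along $Y(t)^\perp$. Thus $P$ cannot approximate $\psi$ uniformly up to the crossing time, whereas $\Psi$ does.
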